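\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
  \lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\indbu}{\ind^{\!\!\textnormal{bu}}}
\newcommand{\indu}{\ind^{\!\!\textnormal{u}}}

\newcommand{\Las}{\textnormal{L}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\e}{\varepsilon}
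\DeclareMathOperator{\bdd}{bdd}
\newcommand{\bddu}{\bdd^{\textnormal{u}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title[Total Morley sequences and Lascar distance]{Total Morley sequences and Lascar distance: the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two infinite sequences \emph{adjacent} over $A$ if one of their two concatenations is $A$-indiscernible. We prove in ZFC that in any theory, over any set $A$ of hyperimaginaries, every tuple begins an $A$-indiscernible sequence $I$ such that any $I'$ at Lascar distance at most $n$ from $I$ can be reached from $I$ in at most $2n+2$ adjacency steps. The bound $2n+2$ is optimal for every $n\geq 1$, already in NIP theories. Hanson had used an Erd\H{o}s cardinal to obtain sequences for which the number of steps is merely finite (i.e., total $\indbu$-Morley sequences).

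We also show that every total $\indbu$-Morley sequence satisfies some linear bound, although the constant can be arbitrarily large, and that $\indbu$ has countable character over hyperimaginary bases. Finally, we give a weakly total $\indbu$-Morley sequence that is not total.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent One can test how generic an $A$-indiscernible sequence is by trying to move it. Write $I\to_A J$ if the concatenation $I+J$ is $A$-indiscernible, and regard this relation as the edge relation of a directed graph on infinite sequences. The connected components of the underlying undirected graph were introduced by Shelah \cite[Def.~5.1]{Shelah}. Each of them lies inside a single Lascar strong type, and a generic sequence should have a component that fills its Lascar strong type.

The generic sequences of neostability theory pass this test in very few steps. If $I$ is generated by an $M$-invariant type and $I'\equiv_M I$, then there is a $K$ with $I\to_M K\leftarrow_M I'$. As Hanson points out in the introduction to \cite{Hanson}, three steps are enough for Morley sequences with the same Lascar strong type in a simple theory. He also shows that tree Morley sequences with the same type over a model $M$ of an NSOP$_1$ theory are joined by a configuration of the form
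\[
  I\to_M K_0\leftarrow_M K_1\to_M K_2\leftarrow_M I' \tag{$\ast$}
\]
\cite[Prop.~4.26]{Hanson}.\footnote{Numbered references to \cite{Hanson} follow its first arXiv version.} These arguments use invariant types or an independence theorem, and neither is available over an arbitrary set in an arbitrary theory.

For the general case, Hanson studied \emph{bounded ultraimaginary independence}, $\indbu$, which goes back to work of Wagner \cite{Wagner}. He proved that the component of $I$ fills its Lascar strong type exactly when $I$ is a \emph{total $\indbu$-Morley sequence}. His existence theorem \cite[Thm.~4.21]{Hanson} says that a tuple $b$ begins such a sequence over $A$, provided that there is an Erd\H{o}s cardinal above $|Ab|+|T|$, and he asked whether the conclusion has any set-theoretic strength \cite[Quest.~4.22]{Hanson}. He later removed the large cardinal for $k$-ary theories and weakened it for theories with bounded $k$-splitting \cite{HansonSplitting}, and Watson \cite{Watson} removed it for the latter class. These constructions extract indiscernibles from a very tall tree. They give no bound on the number of steps needed to get from $I$ to $I'$.

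We determine the best possible bound. For any theory $T$, any set of hyperimaginaries $A$, and any tuple $b$, we build in ZFC an $A$-indiscernible sequence $I$ beginning with $b$ such that
\[
  d_A(I,I')\leq\delta_A(I,I')\leq 2d_A(I,I')+2
\]
for all $I'\equiv_A I$, where $d_A$ is Lascar distance and $\delta_A$ is distance in Shelah's graph (Theorem~\ref{thm:main}). The connecting paths can be taken to alternate in direction. In particular, the NSOP$_1$ configuration $(\ast)$ exists in every theory: one sequence $I$ is joined in this way, over $A$, to each of its conjugates over each model containing $A$. Such a sequence is a total $\indbu$-Morley sequence, so the answer to Hanson's question is no.

Neither constant in the upper bound can be lowered. There are a countable NIP theory and a tuple $b$ such that, for \emph{every} indiscernible sequence $I$ beginning with $b$ and every $n\geq 1$, some $I'$ at Lascar distance at most $n$ is at least $2n+2$ steps from $I$ (Theorem~\ref{thm:optimal}). For each fixed $n$, this happens with $b$ a pair of elements in an $\aleph_0$-categorical theory.

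The bound is also not a consequence of totality. Our method shows that every total $\indbu$-Morley sequence satisfies $\delta_A\leq w\cdot d_A$ for some finite $w$ (Corollary~\ref{cor:width}), but the least such $w$ can be arbitrarily large (Proposition~\ref{prop:wide}). The same uniformity implies that $\indbu$ has countable character (Theorem~\ref{thm:countable}). We finish by showing that the \emph{weakly} total $\indbu$-Morley sequences, whose existence is proved in ZFC in \cite{Hanson}, form a strictly larger class than the total ones (Proposition~\ref{prop:weak}). This answers \cite[Quest.~4.2]{Hanson}.

Our construction uses neither trees nor the Erd\H{o}s--Rado theorem. We work with types that represent as few formulas as possible, in the sense of the fundamental order of Lascar and Poizat \cite{LP}. The relevance of this order to Lascar strong types in unstable theories, and the use of self-maps of type spaces that respect it, come from Hrushovski \cite{Hrushovski} and from the related notion of content of Krupi\'nski, Newelski, and Simon \cite{KNS}. The idea that a sufficiently generic type should generate in a bounded number of steps is due to Newelski and Petrykowski \cite{NP}, following \cite{Newelski}, and Proposition~\ref{prop:zigzag} is a result of that kind. The main task is to find a single indiscernible sequence $K+J$ in which all of $J$ is generic in this sense over all of $K$. We do this by iterating an idempotent, much as in the Galvin--Glazer proof of Hindman's theorem. The example for the lower bound is built from circles like those of Casanovas, Lascar, Pillay, and Ziegler \cite{CLPZ}.

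\section{Chains and Lascar distance}

\noindent Fix a complete first-order theory $T$, possibly many-sorted, a monster model $\Mb$, and a small set $A$ of hyperimaginaries. Tuples are real and small, but may be infinite. A \emph{model over $A$} is a small $M\preceq\Mb$ with $\Aut(\Mb/M)\leq\Aut(\Mb/A)$. When $A$ is real, this just says that $A\subseteq M$. The group $\Autf(\Mb/A)$ is generated by the groups $\Aut(\Mb/M)$, for $M$ a model over $A$.

We use the standard properties of types over hyperimaginaries (see \cite{Casanovas}). The relation $\equiv_A$ is type-definable and is determined by finite subtuples, so $A$-indiscernibility is a type-definable condition. The space $S_x(A)$ is compact Hausdorff, and restriction $S_x(M)\to S_x(A)$ is continuous for any model $M$ over $A$.

\begin{defn}
The \emph{Lascar distance} $d_A(c,c')$ is the least $n$ for which there are models $M_1,\dots,M_n$ over $A$ and tuples
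\[
  c=c_0\equiv_{M_1}c_1\equiv_{M_2}\dots\equiv_{M_n}c_n=c'.
\]
It is $\infty$ if there is no such $n$. We write $c\equiv^\Las_A c'$ if it is finite.

We write $\Theta_A(c,c')$ if $c$ and $c'$ are the first two terms of an infinite $A$-indiscernible sequence.
\end{defn}

Recall that $\Theta_A$ is reflexive, symmetric, type-definable, and determined by finite subtuples, that $\Theta_A(c,c')$ implies $d_A(c,c')\leq 1$, and that $\equiv^\Las_A$ is the transitive closure of $\Theta_A$. Lascar distance is often defined by counting $\Theta_A$-steps instead. Our upper and lower bounds both hold under either convention.

\begin{defn}
We write $I\to_A J$ or $J\leftarrow_A I$ if $I+J$ is $A$-indiscernible. A \emph{chain of length $\ell$} from $I$ to $I'$ is a list $I=K_0,K_1,\dots,K_\ell=I'$ of $\omega$-indexed sequences such that for each $j<\ell$, either $K_j\to_A K_{j+1}$ or $K_j\leftarrow_A K_{j+1}$. A \emph{zigzag} is a chain of even length of the form
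\[
  K_0\to_A K_1\leftarrow_A K_2\to_A\dots\leftarrow_A K_\ell.
\]
We write $\delta_A(I,I')$ for the least length of a chain from $I$ to $I'$, or $\infty$ if there is none.
\end{defn}

By compactness, allowing other infinite order types for $K_1,\dots,K_{\ell-1}$ would not change $\delta_A$. So $\delta_A(I,I')<\infty$ is the relation written $I\approx_A I'$ in \cite{Hanson}. If $I$ and $J$ are $\omega$-indexed and $I\to_A J$, then extending $I+J$ to order type $\omega^2$ shows that $\Theta_A(I,J)$. Hence
\begin{equation}\label{eq:easy}
  d_A(I,I')\leq\delta_A(I,I').
\end{equation}

An \emph{ultraimaginary} is a class of an $\Aut(\Mb)$-invariant equivalence relation on tuples. The class $\bddu(A)$ consists of the ultraimaginaries with bounded orbit under $\Aut(\Mb/A)$, and $b\indbu_A c$ means that $\bddu(Ab)\cap\bddu(Ac)=\bddu(A)$. An $A$-indiscernible sequence $I=(b_i)_{i<\omega}$ is a \emph{total $\indbu$-Morley sequence over $A$} if $J\indbu_A K$ whenever $J+K$ is $A$-indiscernible with the same Ehrenfeucht--Mostowski (EM) type over $A$ as $I$. It is \emph{weakly total} if this holds whenever $J$ is finite. We need only the following about these notions.

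\begin{fact}[{\cite[Props.~1.12, 2.4, and 4.7, Thm.~4.8]{Hanson}}]\label{fact:Hanson}\leavevmode
\begin{enumerate}[(1)]
\item An ultraimaginary is in $\bddu(A)$ if and only if it is fixed by $\Autf(\Mb/A)$.
\item $b\indbu_A c$ if and only if $\Autf(\Mb/Ab)\cup\Autf(\Mb/Ac)$ generates $\Autf(\Mb/A)$.
\item An $A$-indiscernible sequence $I=(b_i)_{i<\omega}$ is a total $\indbu$-Morley sequence over $A$ if and only if $\delta_A(I,I')<\infty$ for every $I'\equiv^\Las_A I$.
\end{enumerate}
\end{fact}

For a model $M$, we write $c\indu_M a$ if $\tp(c/Ma)$ is finitely satisfiable in $M$. For fixed $M$ and $a$, this is a type-definable condition on $c$. The next fact is standard.

\begin{fact}\label{fact:coheir}
Suppose that $c\indu_M a$.
\begin{enumerate}[(1)]
\item $\tp(c/Ma)$ extends to a global type finitely satisfiable in $M$, and any such global type is $M$-invariant.
\item For any tuple $e$, there is an $e'$ with $ce'\equiv_M ce$ and $ce'\indu_M a$.
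\end{enumerate}
\end{fact}

\section{Minimal classes}

\noindent We phrase the fundamental order topologically, so that hyperimaginary parameters need no special treatment.

\begin{defn}
Let $M$ be a model over $A$, and let $p(x)=\tp(a/M)$. For each small, possibly empty, tuple of variables $y$, let $\cl_y(p)$ be the closure in $S_{xy}(A)$ of
\[
  \{\tp(a,m/A):m\in M^y\}.
\]
The \emph{class} of $p$, written $\cl(p)$ or $\cl(a/M)$, is the family of all these sets. We write $r\in\cl(p)$ if $r\in\cl_y(p)$ for the appropriate $y$, and $\cl(q)\subseteq\cl(p)$ if $\cl_y(q)\subseteq\cl_y(p)$ for every $y$.

We say that $p$ \emph{has minimal class} if, for every model $N$ over $A$ and every $q\in S_x(N)$, the inclusion $\cl(q)\subseteq\cl(p)$ implies $\cl(q)=\cl(p)$.
\end{defn}

When $A$ is real, $\cl(p)$ records exactly which formulas over $A$ are represented in $p$. Note that $\cl(\sigma a/\sigma M)=\cl(a/M)$ for any $\sigma\in\Aut(\Mb/A)$. Taking $y$ empty, we also see that if $\cl(q)\subseteq\cl(p)$, then $p$ and $q$ have the same restriction to $A$.

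\begin{lem}\label{lem:class}
Let $M$ and $N$ be models over $A$, and let $p=\tp(a/M)$.
\begin{enumerate}[(1)]
\item A type $r\in S_{xy}(A)$ is in $\cl(p)$ if and only if there is a $c$ with $c\indu_M a$ and $ac\models r$.
\item If $N\indu_M a$, and in particular if $N\subseteq M$, then $\cl(a/N)\subseteq\cl(p)$.
\item If $r(x,y)\in\cl(p)$ and $c$ is a tuple from $N$ realizing $r\res y$, then there is an $a'$ with $a'c\models r$ and $\cl(a'/N)\subseteq\cl(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the types in $S_y(Ma)$ that are finitely satisfiable in $M$ form the closure of the set of types realized in $M$. The map $\tp(c/Ma)\mapsto\tp(a,c/A)$ is a continuous map of compact Hausdorff spaces, so it commutes with taking closures. Part (2) follows from (1), since each $\cl_y(p)$ is closed.

For (3), use (1) to find $c^*\indu_M a$ with $ac^*\models r$. Since $c^*\equiv_A c$, there is an $N^*$ with $c^*N^*\equiv_A cN$. By Fact~\ref{fact:coheir}(2), after moving $N^*$ over $Mc^*$ we may assume that $N^*\indu_M a$. Then $\cl(a/N^*)\subseteq\cl(p)$ by (2). Let $a'$ be the image of $a$ under an automorphism over $A$ taking $c^*N^*$ to $cN$.
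\end{proof}

A type with minimal class keeps its class when it is restricted to any smaller model over $A$. This will take the place of the independence theorem.

\begin{prop}\label{prop:zigzag}
Suppose that $p$ has minimal class and $r(x,y)\in\cl(p)$. If $c\models r\res y$ and $d_A(c,c')\leq n$, where $1\leq n<\omega$, then there are $a_0,\dots,a_n$ and $e_0,\dots,e_{n+1}$ such that
\begin{itemize}
\item $e_0=c$ and $e_{n+1}=c'$, and
\item for each $i\leq n$, both $a_ie_i$ and $a_ie_{i+1}$ realize $r$.
\end{itemize}
\end{prop}
\begin{proof}
Choose models $M_1,\dots,M_n$ over $A$ and $\sigma_i\in\Aut(\Mb/M_i)$ with $c'=\sigma_n\cdots\sigma_1c$. By L\"owenheim--Skolem, there is a small model $N$ containing $c$ and each $M_i$ such that $\sigma_iN=N$ setwise for each $i$. By Lemma~\ref{lem:class}(3), there is an $a_0$ with $a_0c\models r$ and $\cl(a_0/N)\subseteq\cl(p)$. For $1\leq i\leq n$, let $a_i=\sigma_ia_{i-1}$. Then $a_nc'\models r$. Put $e_0=c$ and $e_{n+1}=c'$.

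Fix $i$ with $1\leq i\leq n$. Each $\sigma_j$ fixes $A$ and preserves $N$, so
\[
  \cl(a_i/M_i)\subseteq\cl(a_i/N)=\cl(a_0/N)\subseteq\cl(p).
\]
By minimality, these classes are equal, and so $r\in\cl(a_i/M_i)$. By Lemma~\ref{lem:class}(1) and Fact~\ref{fact:coheir}(1), there is a global $M_i$-invariant type $q(y)$ such that $a_ie\models r$ whenever $e\models q\res M_ia_i$. Let $e_i\models q\res M_ia_{i-1}a_i$. Since $a_{i-1}\equiv_{M_i}a_i$, invariance gives $a_{i-1}e_i\equiv_{M_i}a_ie_i$. Therefore $a_{i-1}e_i$ and $a_ie_i$ both realize $r$.
\end{proof}

\section{Total \texorpdfstring{$\indbu$}{bu}-Morley sequences with short chains}

\noindent We want to apply Proposition~\ref{prop:zigzag} to a type $r(x,y)$ which says that $y+x$ is $A$-indiscernible. For this section, fix a tuple $b$ and a model $M$ over $A$ containing $b$.

\subsection{A semigroup acting on type spaces}

For $\alpha\leq\omega$, let $S_\alpha$ be the space of types over $M$ of sequences $(a_i)_{i<\alpha}$ of tuples of the same sort as $b$. In particular, $S_0$ is a single point. Each strictly increasing map $\iota:\beta\to\alpha$ induces a continuous map $\iota^*:S_\alpha\to S_\beta$, given by passing to a subsequence.

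\begin{defn}
Let $\Ec$ be the set of families $f=(f_\alpha)_{\alpha\leq\omega}$ of functions $f_\alpha:S_\alpha\to S_\alpha$, not necessarily continuous, such that
\begin{enumerate}[(E1)]
\item $\iota^*\circ f_\alpha=f_\beta\circ\iota^*$ for every strictly increasing $\iota:\beta\to\alpha$, and
\item $\cl(f_\alpha(p))\subseteq\cl(p)$ for every $\alpha\leq\omega$ and $p\in S_\alpha$.
\end{enumerate}
We write $fp$ for $f_\alpha(p)$, and we give $\Ec$ the topology of pointwise convergence.
\end{defn}

\begin{lem}\label{lem:semigroup}
$\Ec$ is a compact Hausdorff space and a monoid under composition, and $f\mapsto fg$ is continuous for each $g\in\Ec$. Moreover, if $p,p'\in S_\alpha$ and $\cl(p')\subseteq\cl(p)$, then $p'=fp$ for some $f\in\Ec$.
\end{lem}
\begin{proof}
Conditions (E1) and (E2) hold of the identity and are preserved by composition. Condition (E1) is closed in the compact Hausdorff space $\prod_{\alpha\leq\omega}S_\alpha^{S_\alpha}$, because each $\iota^*$ is continuous. Condition (E2) says that for each $p$, $y$, and $m\in M^y$, the continuous map $\tp(a/M)\mapsto\tp(a,m/A)$ sends $fp$ into the closed set $\cl_y(p)$. So it is closed too. Continuity of $f\mapsto fg$ is immediate.

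For the last statement, let $a\models p$ and $a'\models p'$, and let $m$ enumerate $M$. We have $\tp(a',m/A)\in\cl(p')\subseteq\cl(p)$, so there is an $m'\indu_M a$ with $am'\equiv_A a'm$. Extend $\tp(m'/Ma)$ to a global type $q(y)$ finitely satisfiable in $M$. For $\tp(e/M)\in S_\beta$, define
\[
  f(\tp(e/M))=\{\varphi(x,m):\varphi(e,y)\in q\},
\]
where $\varphi(x,y)$ ranges over formulas without parameters. Since $q$ is $M$-invariant, this depends only on $\tp(e/M)$.

Let $m''\models q\res Me$. Then $m''\equiv_A m'\equiv_A m$, so $m''$ enumerates a model $M''$ over $A$, and some $\tau\in\Aut(\Mb/A)$ takes $m''$ to $m$. The displayed set is $\tp(\tau e/M)$, so it belongs to $S_\beta$. By Lemma~\ref{lem:class}(2),
\[
  \cl(\tau e/M)=\cl(e/M'')\subseteq\cl(e/M).
\]
Thus $f$ satisfies (E2), and (E1) is clear from the definition of $f$. Finally, $fp=p'$ because $am'\equiv a'm$.
\end{proof}

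\begin{fact}[{Ellis; see \cite[Cor.~2.6]{HS}}]\label{fact:Ellis}
Let $E$ be a non-empty semigroup with a compact Hausdorff topology in which $f\mapsto fg$ is continuous for each $g$. Then $E$ has a minimal left ideal, and every minimal left ideal contains an idempotent.
\end{fact}

\begin{lem}\label{lem:idempotent}
There is a $u\in\Ec$ such that $uu=u$ and $up$ has minimal class for every $\alpha\leq\omega$ and $p\in S_\alpha$.
\end{lem}
\begin{proof}
Let $u$ be an idempotent in a minimal left ideal $L$ of $\Ec$. Suppose that $q$ is a type over some model over $A$ and that $\cl(q)\subseteq\cl(up)$. By Lemma~\ref{lem:class}(3), with $y$ empty, there is a $p'\in S_\alpha$ with $\cl(p')\subseteq\cl(q)$. By Lemma~\ref{lem:semigroup}, $p'=fup$ for some $f\in\Ec$. The left ideal $\Ec fu$ is contained in $L$ and hence equals $L$. So $gfu=u$ for some $g\in\Ec$, and
\[
  \cl(up)=\cl(gp')\subseteq\cl(p')\subseteq\cl(q).\qedhere
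\]
\end{proof}

\subsection{Building the sequence}

For $q=\tp((e_i)_{i<\alpha}/M)\in S_\alpha$, we write $b\cat q$ for the type over $M$ of the sequence $(b,e_0,e_1,\dots)$. This is well defined because $b$ lies in $M$. Our sequence will realize a solution of the equation $p=u(b\cat p)$.

\begin{prop}\label{prop:construction}
There is a sequence $J=(a_i)_{i<\omega}$ such that
\begin{enumerate}[(1)]
\item $\tp(J/M)$ and $\tp(a_0/M)$ have minimal class,
\item $(b,a_0,a_1,\dots)$ is $A$-indiscernible, and
\item there is an $\omega$-indexed $K$ with $K\to_A J$ and $\tp(J,K/A)\in\cl(J/M)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u$ be as in Lemma~\ref{lem:idempotent}. Let $p_0$ be the unique element of $S_0$, and define $p_{n+1}=u(b\cat p_n)\in S_{n+1}$. Since $u$ is idempotent, $up_n=p_n$ for each $n$.

Write $\partial_i$ for the map that deletes the term with index $i$. We check by induction on $n$ that $\partial_ip_{n+1}=p_n$ for all $i\leq n$. By (E1), $\partial_0p_{n+1}=up_n=p_n$, and for $1\leq i\leq n$,
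\[
  \partial_ip_{n+1}=u(b\cat\partial_{i-1}p_n)=u(b\cat p_{n-1})=p_n.
\]
Therefore $p=\bigcup_{n<\omega}p_n$ is the type of an $M$-indiscernible sequence $J=(a_i)_{i<\omega}$. By (E1) again, the restriction of $u(b\cat p)$ to its first $n+1$ terms is $u(b\cat p_n)=p_{n+1}$. Hence
\begin{equation}\label{eq:fixed}
  p=u(b\cat p).
\end{equation}

Both $p$ and $p_1$ are in the image of $u$, which gives (1). By \eqref{eq:fixed} and (E2), $p$ and $b\cat p$ have the same restriction to $A$, which gives (2).

For (3), given $k<\omega$, let $X_k$ be the set of types $\tp((e_i)_{i<\omega}/M)\in S_\omega$ such that
\[
  \tp(e_{\geq k}\,,\,e_{<k}m/A)\in\cl(p)\quad\text{for every tuple $m$ from $M$.}
\]
Here $e_{\geq k}$, re-indexed by $\omega$, fills the variables of $p$, and $e_{<k}m$ fills the remaining variables.

\medskip
\noindent\emph{Claim.} $p\in X_k$ for every $k<\omega$.

\smallskip
\noindent\emph{Proof of claim.} By the definition of $\cl(p)$, we have $p\in X_0$. If $q\in X_k$, then $b\cat q\in X_{k+1}$, since $bm$ is a tuple from $M$ whenever $m$ is.

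Next we show that if $q\in X_k$, then $uq\in X_k$. For each $y$, the set
\[
  Z_y=\{\tp((e_i)_{i<\omega},c/A): c\in\Mb^y,\ \tp(e_{\geq k}\,,\,e_{<k}c/A)\in\cl(p)\}
\]
is closed, because it is obtained from one of the closed sets making up $\cl(p)$ by renaming variables. So $q\in X_k$ if and only if $\cl_y(q)\subseteq Z_y$ for every $y$. By (E2), this condition passes from $q$ to $uq$.

Thus $p\in X_k$ implies $u(b\cat p)\in X_{k+1}$, and the claim follows from \eqref{eq:fixed} by induction. \hfill$\square_{\text{claim}}$

\medskip
In particular, $\tp(a_{\geq k},a_{<k}/A)\in\cl(J/M)$ for each $k$. By Lemma~\ref{lem:class}(1), there is a sequence $K_k$ of length $k$ such that $K_k\indu_M J$ and $K_k+J$ is $A$-indiscernible. Both conditions are type-definable, so by compactness there is an $\omega$-indexed $K$ with $K\indu_M J$ and $K\to_A J$. Another application of Lemma~\ref{lem:class}(1) gives (3).
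\end{proof}

\begin{thm}\label{thm:main}
In any theory $T$, for any set of hyperimaginaries $A$ and any tuple $b$, there is an $A$-indiscernible sequence $I=(b_i)_{i<\omega}$ with $b_0=b$ such that whenever $1\leq n<\omega$ and $d_A(I,I')\leq n$, there is a zigzag
\[
  I=I_0\to_A J_0\leftarrow_A I_1\to_A J_1\leftarrow_A\dots\to_A J_n\leftarrow_A I_{n+1}=I'.
\]
Consequently, for every $I'\equiv_A I$,
\[
  d_A(I,I')\leq\delta_A(I,I')\leq 2d_A(I,I')+2,
\]
and $I$ is a total $\indbu$-Morley sequence over $A$.
\end{thm}
\begin{proof}
Take $J$ and $K$ from Proposition~\ref{prop:construction}. Let $I=(b,a_0,a_1,\dots)$ and $r(x,y)=\tp(J,K/A)$. The sequences $I$, $J$, and $K$ are $\omega$-indexed and have the same EM-type over $A$, so $I\models r\res y$. Apply Proposition~\ref{prop:zigzag} to $\tp(J/M)$ and $r$, with $c=I$ and $c'=I'$. We get $I=I_0,\dots,I_{n+1}=I'$ and $J_0,\dots,J_n$ such that $J_iI_i$ and $J_iI_{i+1}$ realize $r$ for each $i\leq n$. Since $K\to_A J$, this is the required zigzag. The remaining statements follow from \eqref{eq:easy} and Fact~\ref{fact:Hanson}(3).
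\end{proof}

The bound passes to other order types. It also gives a quantitative form of the description of Lascar strong types in \cite[Prop.~4.3 and Cor.~4.17]{Hanson}.

\begin{cor}
Let $I$ be as in Theorem~\ref{thm:main}, and let $1\leq n<\omega$.
\begin{enumerate}[(1)]
\item If $d_A(b,b')\leq n$, then there is a zigzag of length $2n+2$ from $I$ to a sequence beginning with $b'$.
\item Let $O$ and $O'$ be small linear orders, and let $K$ and $K'$ be $O$-indexed $A$-indiscernible sequences with the EM-type of $I$. If $d_A(K,K')\leq n$, then there are $O$-indexed $K=K_0,\dots,K_{n+1}=K'$ and $O'$-indexed $L_0,\dots,L_n$ such that each $K_i+L_i$ and each $K_{i+1}+L_i$ is $A$-indiscernible with the EM-type of $I$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), write $b'=\sigma b$, where $\sigma$ is a product of $n$ automorphisms each of which fixes a model over $A$ pointwise. Apply the theorem to $I'=\sigma I$.

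For (2), by compactness we may assume that $O$ and $O'$ are finite. After applying an automorphism over $A$, we may assume that $K$ is an initial segment of $I$. Now argue as in (1) and truncate the sequences in the resulting zigzag.
\end{proof}

If $b$ enumerates a model over $A$, then $K\to_A L\leftarrow_A K'$ implies $d_A(K,K')\leq1$ for conjugates $K$ and $K'$ of $I$, since $K$ and $K'$ have the same type over the first term of $L$. So for such $b$, in any theory, the shortest zigzag from $I$ to a sequence at Lascar distance $n$ has length either $2n$ or $2n+2$.

\section{Optimality}

\noindent We now show that $2n+2$ cannot be improved by choosing another sequence or by allowing chains that do not alternate. In this section $A=\varnothing$, and we drop it from the notation.

For an integer $k\geq3$, let $C_k$ be the directed graph $(\Rb/k\Zb,\prec)$, where $x\prec y$ means that $y-x$ has a representative in $(0,1)$. We name points of $C_k$ by real numbers. For $s\in\Rb$, the rotation $R^s(x)=x+s$ is an automorphism. A sequence $(c_i)$ in a model of $\Th(C_k)$ is \emph{increasing} if $c_i\prec c_j$ for all $i<j$, and \emph{decreasing} if $c_j\prec c_i$ for all $i<j$.

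\begin{lem}\label{lem:circle}
$\Th(C_k)$ is $\aleph_0$-categorical and NIP, and the following hold in it.
\begin{enumerate}[(1)]
\item Every non-constant infinite indiscernible sequence of elements is increasing or decreasing. All increasing $\omega$-indexed sequences are indiscernible and have the same type.
\item If $0<\e<\tau<1-\e$ and $K=(t_i)_{i<\omega}$, where $t_0=0$ and $1-\e<t_1<t_2<\dots<1$, then $\Theta(K,R^\tau K)$.
\end{enumerate}
\end{lem}
\begin{proof}
The theory is NIP because $C_k$ is definable with parameters in $(\Rb,+,<)$.

Define the \emph{pattern} of a finite tuple of reals $(s_i)$ to be the set of triples $(i,j,z)$ with $z\in\Zb$ and $s_i<s_j+z$. Suppose that $(s_i)$ and $(s'_i)$ have the same pattern. Then the map $s_i+z\mapsto s'_i+z$ extends, by linear interpolation, to an increasing bijection of $\Rb$ that commutes with $x\mapsto x+1$. This bijection induces an automorphism of $C_k$, so the two tuples have the same type. For each $m$, only finitely many patterns occur in $[0,k)^m$. Hence the theory is $\aleph_0$-categorical, and every type in finitely many variables over $\varnothing$ is realized in $C_k$.

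Among any $k+1$ distinct points of $C_k$, two lie in a common interval $[j,j+1)$ and so are related by $\prec$. This gives the first part of (1). A finite increasing sequence in $C_k$ has representatives $s_0<s_1<\dots<s_m<s_0+1$, and all such tuples have the same pattern. This gives the second part.

For (2), let $\chi_0=0$ and $\chi_i=1$ for $i>0$. For all $i$ and $j$,
\[
  \chi_j-\chi_i<(t_j+\tau)-t_i<\chi_j-\chi_i+1.
\]
So the patterns of the finite subtuples of $(K,R^\tau K)$, and hence its type $r$, do not depend on the choice of $\e$, $\tau$, and $(t_i)$. Given an integer $N\geq2$, choose a sequence $K'$ as in (2) for some $\e'<1/N$. Every pair from the sequence $(R^{j/N}K')_{j<N}$, taken in order, realizes $r$. By Ramsey's theorem and compactness, $r$ is the type of the first two terms of an indiscernible sequence.
\end{proof}

A forward step in a chain of increasing sequences advances less than one unit around the circle, and a backward step cannot advance at all. To force many steps of both kinds, we take two circles and rotate them in opposite directions.

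Let $T^\circ$ be the theory of the structure with sorts $P_n$ and $Q_n$ for $1\leq n<\omega$, in which $P_n$ and $Q_n$ are copies of $C_{3n+3}$ and there is no further structure. This is a countable NIP theory. Let $b^\circ$ be the tuple consisting of the point $0$ of each sort.

\begin{thm}\label{thm:optimal}
Let $I$ be any $\omega$-indexed indiscernible sequence in $T^\circ$ beginning with $b^\circ$. For every $n\geq1$, there is an $I'$ with $d(I,I')\leq n$ and $\delta(I,I')\geq2n+2$. In fact, $I'$ can be reached from $I$ in at most $n$ $\Theta$-steps.

For fixed $n$, the same holds in the $\aleph_0$-categorical theory of the two sorts $P_n$ and $Q_n$, with a pair of elements in place of $b^\circ$.
\end{thm}
\begin{proof}
The sorts are unrelated, so the type of a tuple is determined by the types of its components. Therefore indiscernibility and $\Theta$ can be checked one sort at a time. Fix $n$, and let $k=3n+3$. The sequence $I'$ will agree with $I$ outside $P_n$ and $Q_n$, so the argument proves both statements.

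Suppose first that the component of $I$ in $P_n$ or in $Q_n$ is constant. Obtain $I'$ by changing that constant from $0$ to $\frac12$. Then $\Theta(I,I')$ holds by Lemma~\ref{lem:circle}(1). A constant component does not change along a chain, so $\delta(I,I')=\infty$.

Now suppose that neither component is constant. The map $x\mapsto-x$ is an isomorphism between $C_k$ and its converse. So reversing $\prec$ on a sort changes neither the theory nor the definable sets, and we may assume that both components are increasing. Let
\[
  \e=\frac1{2n+2}\qquad\text{and}\qquad\tau=1-2\e,
\]
so that $0<\e<\tau<1-\e$, and take $K=(t_i)_{i<\omega}$ as in Lemma~\ref{lem:circle}(2). After applying an automorphism, we may assume that both components are equal to $K$. For $j\leq n$, obtain $I_j$ from $I$ by replacing the $P_n$-component with $R^{j\tau}K$ and the $Q_n$-component with $R^{-j\tau}K$. By Lemma~\ref{lem:circle}(2) and the symmetry of $\Theta$, we have $\Theta(I_j,I_{j+1})$ for each $j<n$. Let $I'=I_n$.

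Put $t=t_1+n\tau$. Since $1-\e+n\tau=n+\e$, we have
\[
  n<t<n+1.
\]
Suppose that $I=L_0,\dots,L_\ell=I'$ is a chain with $\ell\leq2n+2$. Note that $\ell\geq1$, because $I\neq I'$. Let $\ell^+$ be the number of $j<\ell$ with $L_j\to L_{j+1}$, and let $\ell^-=\ell-\ell^+$. Every $L_j$ has the EM-type of $I$. So if $L_j\to L_{j+1}$, then $x\prec y$ for every $x$ in the $P_n$-component of $L_j$ and every $y$ in that of $L_{j+1}$. If $L_j\leftarrow L_{j+1}$, then $y\prec x$ for all such $x$ and $y$. The same is true in $Q_n$.

Choose a point from the $P_n$-component of each $L_j$, taking $t_0=0$ from $L_0$ and $t_1+n\tau=t$ from $L_\ell$. We obtain a path from $0$ to $t$ with $\ell^+$ forward edges and $\ell^-$ backward edges. By elementarity, there is such a path in $C_k$ itself. Lifting it to $\Rb$ gives a real number $D$ with
\[
  D\equiv t\pmod k\qquad\text{and}\qquad-\ell^-\leq D\leq\ell^+.
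\]
As $|D-t|<(2n+2)+(n+1)=k$, we have $D=t$. Therefore $\ell^+\geq n+1$.

Do the same in $Q_n$, taking $t_1$ from $L_0$ and $t_0-n\tau$ from $L_\ell$. This time the displacement is $-t$, and so $\ell^-\geq n+1$. Hence $\ell=2n+2$, and there is no shorter chain.
\end{proof}

In the main case of this proof, a chain of length $2n+2$ needs $n+1$ arrows in each direction, but the argument places no restriction on their order.

\begin{quest}
Does Theorem~\ref{thm:main} remain true if the zigzag is replaced by any other prescribed arrangement of $n+1$ forward and $n+1$ backward arrows?
\end{quest}

\section{Uniformity}

\noindent The results of Sections~2 and~3 show that a single type of pairs generates Lascar equivalence, in a number of steps that is linear in the Lascar distance. This turns several finiteness statements into uniform bounds.

\begin{prop}\label{prop:metric}
Let $\rho$ be an $\Aut(\Mb/A)$-invariant pseudometric, with values in $[0,\infty]$, on the realizations of $\tp(b/A)$. If $\rho(c,c')<\infty$ whenever $c\equiv^\Las_A c'$, then there is a $C<\infty$ such that $\rho(c,c')\leq C(2d_A(c,c')+2)$ whenever $c\equiv^\Las_A c'$.
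\end{prop}
\begin{proof}
Let $M$ be a model over $A$ containing $b$, and take $a_0$ from Proposition~\ref{prop:construction}. We have $\Theta_A(b,a_0)$, so $C=\rho(a_0,b)$ is finite. By invariance, every realization of $r=\tp(a_0,b/A)$ is a pair at $\rho$-distance $C$. The type $\tp(a_0/M)$ has minimal class, and $r\in\cl(a_0/M)$. Now apply Proposition~\ref{prop:zigzag} and the triangle inequality.
\end{proof}

\subsection{Characterization of total \texorpdfstring{$\indbu$}{bu}-Morley sequences}

\begin{defn}
The \emph{width} of an $\omega$-indexed $A$-indiscernible sequence $I$ is
\[
  w_A(I)=\sup\{\delta_A(I,I'):d_A(I,I')\leq1\}.
\]
\end{defn}

By Theorems~\ref{thm:main} and~\ref{thm:optimal}, every tuple begins a sequence of width at most $4$, and $4$ is the least number with this property.

\begin{cor}\label{cor:width}
An $\omega$-indexed $A$-indiscernible sequence $I$ is a total $\indbu$-Morley sequence over $A$ if and only if it has finite width. In this case, $\delta_A(I,I')\leq w_A(I)\,d_A(I,I')$ for all $I'\equiv^\Las_A I$.
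\end{cor}
\begin{proof}
If the width is finite, then the inequality follows from invariance and the triangle inequality, and $I$ is total by Fact~\ref{fact:Hanson}(3). Conversely, if $I$ is total, then by the same fact we may apply Proposition~\ref{prop:metric} to $\delta_A$ on the realizations of $\tp(I/A)$.
\end{proof}

\begin{prop}\label{prop:wide}
For each $k\geq2$, there is an $\aleph_0$-categorical theory with a total $\indbu$-Morley sequence over $\varnothing$ of width at least $k$.
\end{prop}
\begin{proof}
Take the theory of the Fra\"iss\'e limit of the finite metric spaces with distances in $\{0,1,\dots,k\}$, with a predicate for each distance. It has quantifier elimination. Call an $\omega$-indexed sequence a \emph{clique} if its terms are at pairwise distance $1$. Cliques are indiscernible and all have the same type. Call two cliques \emph{opposite} if each point of one is at distance $k$ from each point of the other.

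Suppose that $I$ and $K$ are opposite. We have $\delta_\varnothing(I,K)\geq k$ by the triangle inequality. On the other hand, by saturation there are disjoint cliques $I=K_0,\dots,K_k=K$ such that, for $i\neq j$, the points of $K_i$ are at distance $|i-j|$ from those of $K_j$. These form a chain, so $\delta_\varnothing(I,K)=k$.

Any two cliques have a common opposite clique, so cliques are total by Fact~\ref{fact:Hanson}(3). Any two opposite cliques begin an infinite sequence of pairwise opposite cliques, and such a sequence is indiscernible. So they are at Lascar distance $1$, and the width is at least $k$.
\end{proof}

\subsection{Countable character}

\begin{defn}
A \emph{step} over $A$ replaces a pair of tuples $bc$ with a pair $b'c'$ such that $\Theta_A(bc,b'c')$ and either $b=b'$ or $c=c'$. A \emph{walk} is a finite succession of steps. Let $v_A(b,c)$ be the least $k$ such that every $b'c'$ with $\Theta_A(bc,b'c')$ can be reached from $bc$ in at most $k$ steps, or $\infty$ if there is no such $k$.
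\end{defn}

The next lemma is a variant of the characterization of $\indbu$ due to Wagner and Hanson \cite[Prop.~2.4]{Hanson}.

\begin{lem}\label{lem:walk}
$b\indbu_A c$ if and only if there is a walk from $bc$ to every $b'c'\equiv^\Las_A bc$.
\end{lem}
\begin{proof}
Let $H$ be the group generated by $\Autf(\Mb/Ab)\cup\Autf(\Mb/Ac)$. Note that $\Theta_A(bc,bc')$ is equivalent to $\Theta_{Ab}(c,c')$. So for $h\in H$, the pairs that can be reached from $h(bc)$ by steps fixing the first tuple are exactly the pairs $h\sigma(bc)$ with $\sigma\in\Autf(\Mb/Ab)$. The analogous statement holds for the second tuple. Therefore the pairs that can be reached from $bc$ by walks form the $H$-orbit of $bc$. The forward direction now follows from Fact~\ref{fact:Hanson}(2).

Conversely, suppose that this orbit is the whole Lascar strong type. Then $\Autf(\Mb/A)\subseteq H\cdot\Aut(\Mb/Ab)$, and taking inverses gives $\Autf(\Mb/A)\subseteq\Aut(\Mb/Ab)\cdot H$. Let $e\in\bddu(Ab)\cap\bddu(Ac)$. By Fact~\ref{fact:Hanson}(1), $H$ fixes $e$. So the $\Autf(\Mb/A)$-orbit of $e$ is contained in its $\Aut(\Mb/Ab)$-orbit, which is bounded. Since $\Autf(\Mb/A)$ has bounded index in $\Aut(\Mb/A)$, we get $e\in\bddu(A)$.
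\end{proof}

\begin{thm}\label{thm:countable}
For any set of hyperimaginaries $A$ and real tuples $b$ and $c$, the following are equivalent.
\begin{enumerate}[(1)]
\item $b\indbu_A c$.
\item $v_A(b,c)<\infty$.
\item There is a $k<\omega$ such that $v_A(b_0,c_0)\leq k$ for all finite subtuples $b_0\subseteq b$ and $c_0\subseteq c$.
\item $b_0\indbu_A c_0$ for all countable subtuples $b_0\subseteq b$ and $c_0\subseteq c$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Leftrightarrow$(2). The length of a shortest walk is an invariant $[0,\infty]$-valued metric on the realizations of $\tp(bc/A)$. So (1) implies (2) by Lemma~\ref{lem:walk} and Proposition~\ref{prop:metric}. The converse follows from Lemma~\ref{lem:walk} and invariance, since $\Theta_A$ generates $\equiv^\Las_A$.

\smallskip
\noindent(2)$\Rightarrow$(3). Suppose that $\Theta_A(b_0c_0,b'_0c'_0)$. Take an indiscernible sequence witnessing this, extend each term to a realization of $\tp(bc/A)$, and extract an $A$-indiscernible sequence by Ramsey's theorem and compactness. After applying an automorphism over $A$, we get a pair $b''c''$ with $\Theta_A(bc,b''c'')$ whose corresponding subtuples satisfy $b''_0c''_0\equiv_{Ab_0c_0}b'_0c'_0$. A walk from $bc$ to $b''c''$ restricts to a walk from $b_0c_0$ to $b''_0c''_0$. Hence $v_A(b_0,c_0)\leq v_A(b,c)$.

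\smallskip
\noindent(3)$\Rightarrow$(2). Suppose that $\Theta_A(bc,b'c')$. Trivial steps are allowed, so we may assume that $k\geq1$ and consider walks of exactly $k$ steps. For each finite set $F$ of coordinates, let $W_F$ be the set of lists of $k+1$ pairs that begin with $bc$, end with $b'c'$, and restrict to a walk on $F$. The sets $W_F$ are non-empty and type-definable, and they decrease as $F$ grows. By compactness, some list belongs to all of them. Consecutive pairs in this list satisfy $\Theta_A$, because their finite restrictions do. They cannot differ in both tuples, since this would be visible on some finite $F$. So the list is a walk.

\smallskip
Finally, (1) implies (4) by monotonicity. If (3) fails, then it already fails for some countable subtuples of $b$ and $c$. These subtuples are not independent, by the implication from (1) to (3), so (4) fails.
\end{proof}

\subsection{Weakly total \texorpdfstring{$\indbu$}{bu}-Morley sequences}

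By Theorem~\ref{thm:countable}, weak totality gives a bound on $v_A(I,J)$ for each finite length of $I$, while totality requires one bound for all lengths. These conditions are different.

\begin{prop}\label{prop:weak}
There is a weakly total $\indbu$-Morley sequence over $\varnothing$, in a countable theory, that is not a total $\indbu$-Morley sequence.
\end{prop}
\begin{proof}
Let $T$ be the first-order theory of the real inner product space $\ell^2$, with one sort for vectors and one for the ordered field of scalars. If two finite tuples of vectors in $\Mb$ have the same Gram matrix, then a product of reflections takes one to the other. So tuples of any length with the same Gram matrix have the same type. By compactness, any small tuple of vectors has a copy with the same Gram matrix that is orthogonal to any given small set.

Call a sequence of vectors \emph{good} if its Gram matrix $(g_{ij})$ has $g_{ii}=2$ and $g_{ij}=1$ for $i\neq j$. Infinite good sequences exist: take $(c+f_i)_{i<\omega}$, where $c,f_0,f_1,\dots$ are orthonormal. They are exactly the indiscernible sequences of a certain EM-type. We show that $\omega$-indexed good sequences are weakly total but not total.

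\medskip
\noindent\emph{Failure of totality.} Write $\mu_N(K)$ for the average of the first $N$ terms of $K$. If $K+L$ is good, then $\|\mu_N(K)-\mu_N(L)\|^2=2/N$. So if good sequences $K$ and $L$ are joined by a chain of length $\ell$, then
\[
  \|\mu_N(K)-\mu_N(L)\|\leq\ell\sqrt{2/N}\quad\text{for all $N$.}
\]
If $K$ and $L$ are good and orthogonal to each other, then $\|\mu_N(K)-\mu_N(L)\|^2=2+2/N$, so no chain joins them. But they begin an indiscernible sequence of pairwise orthogonal good sequences, so $K\equiv^\Las L$. By Fact~\ref{fact:Hanson}(3), $K$ is not total.

\medskip
\noindent\emph{Weak totality.} Fix $n\geq1$ and an infinite linear order $O$. In what follows, $I$, $I'$, and $I^*$ have length $n$, while $J$ and $J'$ are indexed by $O$. By monotonicity and Lemma~\ref{lem:walk}, it is enough to find a walk from $IJ$ to $I'J'$ whenever $I+J$ and $I'+J'$ are good. We make three observations.

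\smallskip
(a) \emph{If $I+J$ and $I'+J$ are good, then there is a walk from $IJ$ to $I'J$.} Since $J$ is infinite, compactness gives an $\omega$-indexed $L$ such that $I+L+J$ and $I'+L+J$ are good. Cut $L$ into blocks $L_0,L_1,\dots$ of length $n$. Both $(I,L_0,L_1,\dots)$ and $(I',L_0,L_1,\dots)$ are $J$-indiscernible, so $IJ$, $L_0J$, $I'J$ is a walk.

\smallskip
(b) \emph{If $I+J$ and $I+J'$ are good, then there is a walk from $IJ$ to $IJ'$.} Let $s=\frac1{n+1}\sum_{v\in I}v$. The tuples $(v-s)_{v\in J}$ and $(v-s)_{v\in J'}$ are orthogonal to $I$ and have the same Gram matrix. Choose infinitely many further tuples with this Gram matrix, orthogonal to each other and to $IJJ'$. Translate them by $s$ to get $L_0,L_1,\dots$. Both $(J,L_0,L_1,\dots)$ and $(J',L_0,L_1,\dots)$ are $I$-indiscernible, so $IJ$, $IL_0$, $IJ'$ is a walk.

\smallskip
(c) \emph{Let $I=(v_i)_{i<n}$ and $I'=(v'_i)_{i<n}$ be good. If $\langle v_i,v'_j\rangle=\gamma g_{ij}$ for all $i,j<n$, where $\gamma\geq\frac{n-1}{n+1}$, then there is a $J$ such that $I+J$ and $I'+J$ are good.} The vector
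\[
  c_0=\frac{1}{(n+1)(1+\gamma)}\sum_{i<n}(v_i+v'_i)
\]
has inner product $1$ with each $v_i$ and each $v'_i$, and
\[
  \|c_0\|^2=\frac{2n}{(n+1)(1+\gamma)}\leq1.
\]
Adding a suitable vector orthogonal to $II'$ gives a unit vector $c$ with the same inner products with $I$ and $I'$. Let $(f_j)_{j\in O}$ be orthonormal and orthogonal to $cII'$. Then $J=(c+f_j)_{j\in O}$ is as required.

\smallskip
Now let $I+J$ and $I'+J'$ be good, and choose a good $I^*=(v^*_i)_{i<n}$ orthogonal to $II'$. Choose an integer $N\geq1$ such that $\theta=\pi/(2N)$ satisfies $\cos\theta\geq\frac{n-1}{n+1}$. The numbers $\cos j\theta$ and $\sin j\theta$ are real algebraic, so they belong to the field of scalars. Writing $I=(v_i)_{i<n}$, consider the good tuples
\[
  \bigl((\cos j\theta)\,v_i+(\sin j\theta)\,v^*_i\bigr)_{i<n}\qquad(0\leq j\leq N).
\]
They lead from $I$ to $I^*$, and consecutive ones satisfy the hypothesis of (c) with $\gamma=\cos\theta$. In the same way we pass from $I^*$ to $I'$. Choose a common good continuation for each consecutive pair, and apply (b) and (a) alternately, ending with (b). The result is a walk from $IJ$ to $I'J'$.
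\end{proof}

\end{document}
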